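\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{eucal}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\let\phi=\varphi
\let\into=\hookrightarrow
\def\BB{\mathcal B}
\def\EE{\mathcal E}
\def\SS{\mathcal S}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\ICat}{\mathsf{Cat}}
\DeclareMathOperator{\Cocart}{Cocart}
\DeclareMathOperator{\ICocart}{\mathsf{Cocart}}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Fun}{Fun}
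\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Un}{Un}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ord}[1]{\langle#1\rangle}
\newcommand{\I}[1]{\mathsf{#1}}
\newcommand{\iFun}[2]{{[#1,#2]}}
\newcommand{\CatS}{\Cat_{\infty}}

\title{A short proof of straightening internal to an $\infty$-topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Martini's straightening equivalence for categories internal to an $\infty$-topos. It rests on an explicit unstraightening functor and a single lifting lemma.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Diagrams of $\infty$-categories are rarely written down directly. One describes a cocartesian fibration instead and appeals to Lurie's straightening theorem~\cite{htt}. Martini~\cite{Mar22} extended this theorem to categories internal to an $\infty$-topos $\BB$, that is, to sheaves of $\infty$-categories on $\BB$. In his proof, unstraightening is a left Kan extension, and the main difficulty is to show that it commutes with base change. This requires control over colimits of cocartesian fibrations, which comes from a theory of marked simplicial objects, marked anodyne maps and marked proper maps in $\BB$. The aim of this note is to prove the same result without that theory.

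\begin{maintheorem}
Let $\BB$ be an $\infty$-topos and let $\I{C}$ be a $\BB$-category. Straightening and unstraightening form an adjoint equivalence of large $\BB$-categories
\begin{equation*}
(\Un_{\I{C}}\dashv\St_{\I{C}})\colon\ICocart_{\I{C}}\simeq\iFun{\I{C}}{\ICat_{\BB}},
\end{equation*}
and this equivalence is natural in $\I{C}$.
\end{maintheorem}

We compare both sides with \emph{actions} of $\I{C}$, which are families of categories over $\I{C}_0$ on which the morphisms of $\I{C}$ operate coherently. Descent in $\BB$ identifies actions with functors $\I{C}\to\ICat_{\BB}$. The passage between actions and cocartesian fibrations involves only \emph{finite limits}, in both directions. Base change is therefore not an issue, and it is enough to compare the two notions in spaces, with varying base, and then to pass to presheaves on $\BB$.

In spaces, the unstraightening of $F$ is given by the classical recipe: an $n$-simplex over $c_0\to\dots\to c_n$ is a compatible family of $i$-simplices of $F(c_i)$ for $0\leq i\leq n$. Once the face $\{0,\dots,n-1\}$ is known, all remaining data lie in the last fibre $F(c_n)$. Lemma~\ref{lem:lifting} makes this precise, and it yields both the Segal condition and the cocartesian lifts. To see that the two constructions are mutually inverse, it then suffices to look at objects and morphisms.

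We form no colimits of cocartesian fibrations, and we need neither the internal Yoneda lemma nor internal Kan extensions. We also do not reduce the theorem to its known special cases, namely that of $\BB=\SS$ and that of left fibrations.

\subsection*{Structure of the paper}
In \S~\ref{sec:prelim} we fix notation and state the background that we use. In \S~\ref{sec:cocart} we recall cocartesian fibrations and prove two elementary facts about them. Actions are introduced and identified with functors in \S~\ref{sec:actions}. The heart of the argument is \S~\ref{sec:SU}, where we construct the two functors and prove the theorem.

\subsection*{Related work}
The theorem is due to Martini~\cite{Mar22}. Our straightening functor is his (Remark~\ref{rem:comparison}), and he attributes it to Hinich~\cite{Hin17}. Proposition~\ref{prop:actions} adapts the proof of the internal Grothendieck construction in~\cite[\S~4.5]{Mar21}. In spaces, actions were studied under other names by Boavida de Brito~\cite{BdB18} and Rasekh~\cite{Ras23}.

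The closest precedents for \S~\ref{sec:SU} are the work of Nuiten~\cite{Nui21}, who derives straightening for $\BB=\SS$ from a more general result on fibrations of double categories, and that of Juran~\cite{Jur25}, who compares double $\infty$-categories with factorisation systems (see \v{S}t\v{e}p\'an~\cite{Ste23} for $1$-categories). The formula for unstraightening, and the plan of exhibiting it as an explicit inverse, are found there. The formula is the codiagonal of Artin and Mazur~\cite{AM66}, which is right adjoint to Illusie's total d\'ecalage~\cite{Ill72}. What this note adds is a short verification and the observation that it proves the internal theorem. For instance, Juran obtains the Segal condition, in his more general setting, from a cell-by-cell filtration. Here Lemma~\ref{lem:lifting} replaces that filtration and detects cocartesian morphisms as well. The lemma is a homotopy-invariant form of an argument that is familiar from Lurie's relative nerve~\cite[\S~3.2.5]{htt}.

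Other proofs for $\BB=\SS$ are given by Hebestreit--Heuts--Ruit~\cite{HHR21} and Cisinski--Nguyen~\cite{CN22}, who work with simplicial sets. Gratzer--Weinberger--Buchholtz~\cite{GWB26} prove straightening in simplicial type theory. Sattler--W\"arn~\cite{SW26} give a synthetic proof that they expect to apply internally to an $\infty$-topos. It assumes the case of left fibrations and proceeds through mapping spaces of localisations, descent along localisations and a directed join construction. None of these is needed here.

\section{Preliminaries}
\label{sec:prelim}

\subsection{General conventions and notation}
Our ambient language is that of $\infty$-categories~\cite{htt}. It includes the passage from a codomain fibration, or a subfibration of one, to the presheaf of its fibres, which is already needed to state the theorem.

We write $\SS$ for the $\infty$-category of spaces and $\ord{n}=\{0<\dots<n\}$ for the objects of $\Delta$. Simplicial sets are regarded as levelwise discrete simplicial spaces, so that the union of two simplicial subsets is their pushout along the intersection. The same applies to bisimplicial sets. We identify $\CatS$ with the $\infty$-category of complete Segal spaces~\cite{Rez01,JT07}, and posets with their nerves. Completeness means locality with respect to $E\to\Delta^0$, where $E$ is obtained from $\Delta^3$ by collapsing each of the edges $02$ and $13$. A map of Segal spaces is an equivalence as soon as it is one in degrees $0$ and $1$.

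``Unique'' always means that the space of choices is contractible. A map of simplicial spaces is a \emph{left fibration} if it has unique lifts against $\{0\}\into\Delta^m$ for all $m$. A map is \emph{initial} if all left fibrations have unique lifts against it. Initial maps are closed under colimits in the arrow category, and if $f$ and $gf$ are initial, then so is $g$.

\subsection{$\infty$-topoi}
\label{sec:topoi}
We fix an $\infty$-topos $\BB$ and write $\BB_\Delta=\Fun(\Delta^\op,\BB)$. A \emph{sheaf} on $\BB$ is a functor on $\BB^\op$ that preserves small limits. We use two properties of an $\infty$-topos $\EE$. The functor $A\mapsto\EE_{/A}$ carries small colimits to limits (\emph{descent}, \cite[Theorem~6.1.3.9]{htt}), and pullback along an effective epimorphism is conservative~\cite[\S~6.2.3]{htt}.

\subsection{Recollection on $\BB$-categories}
\label{sec:recollection}
We follow~\cite{Mar21,MW21}. A \emph{$\BB$-category} is an object $\I{C}\in\BB_\Delta$ for which the maps
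\begin{equation}
\label{eq:segal}
\I{C}_n\to\I{C}_1\times_{\I{C}_0}\dots\times_{\I{C}_0}\I{C}_1
\qquad\text{and}\qquad
\I{C}_0\to\I{C}_0\times_{\I{C}_1}\I{C}_3\times_{\I{C}_1}\I{C}_0
\end{equation}
induced by the spine inclusions and by $E\to\Delta^0$ are equivalences. Taking sections $\I{C}(A)=\map_{\BB}(A,\I{C}_\bullet)$ identifies $\Cat(\BB)$ with the full subcategory of $\Fun(\BB^\op,\CatS)$ on the presheaves that are representable in each simplicial degree. Objects of $\BB$ are viewed as constant simplicial objects, and $\Delta^n\otimes A$ denotes the $\BB$-category $\ord{m}\mapsto\bigsqcup_{\ord{m}\to\ord{n}}A$.

A \emph{large} $\BB$-category is a sheaf of large $\infty$-categories on $\BB$, or equivalently a category in the universe enlargement of $\BB$. An example is $\ICat_{\BB}\colon A\mapsto\Cat(\BB_{/A})$. We write $\Fun_{\BB}(\I{C},\I{D})$ for the $\infty$-category of functors, and $\iFun{\I{C}}{\I{D}}$ for the sheaf $A\mapsto\Fun_{\BB}(A\times\I{C},\I{D})$. The functor $\Fun_{\BB}(-,\I{D})$ carries colimits to limits and satisfies $\Fun_{\BB}(\Delta^n\otimes A,\I{D})\simeq\Fun(\Delta^n,\I{D}(A))$. Like any simplicial object, $\I{C}$ is naturally the coend $\int^{n}\Delta^n\otimes\I{C}_n$, and universe enlargement preserves small colimits~\cite[Remark~6.3.5.17]{htt}. For large $\I{D}$ we therefore have an equivalence
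\begin{equation}
\label{eq:end}
\Fun_{\BB}(\I{C},\I{D})\simeq\int_{\ord{n}\in\Delta}\Fun(\Delta^n,\I{D}(\I{C}_n))
\end{equation}
that is natural in $\I{C}\in\Cat(\BB)$.

Full faithfulness of functors and invertibility of natural transformations are detected on sections. So are adjunctions, in the following sense~\cite[\S~3.2]{MW21}: a functor $r$ of $\BB$-categories has a left adjoint if and only if each $r(A)$ has a left adjoint $l_A$ and the mate $l_Bs^\ast\to s^\ast l_A$ is invertible for each $s\colon B\to A$. The sections of the adjunction are then the adjunctions $l_A\dashv r(A)$.

\section{Cocartesian fibrations}
\label{sec:cocart}
In \S~\ref{sec:sectionwise} we describe cocartesian fibrations of $\BB$-categories as presheaves of ordinary cocartesian fibrations. In \S~\ref{sec:cocartMorphisms} we show that diagrams extend uniquely along cocartesian morphisms.

\subsection{Definition and section-wise characterisation}
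\label{sec:sectionwise}
Let $p\colon P\to C$ be a functor of $\infty$-categories. A morphism $e$ of $P$ is \emph{cocartesian} if every lifting problem of $\Lambda^2_0\into\Delta^2$ against $p$ that sends the edge $01$ to $e$ has a unique solution. The functor $p$ is a \emph{cocartesian fibration} if each morphism $p(x)\to d$ has a cocartesian lift with source $x$. Cocartesian fibrations and the squares that preserve cocartesian morphisms form a subcategory $\Cocart_{\SS}\subset\Fun(\Delta^1,\CatS)$. We use the following standard facts. See~\cite[\S\S~2.4.1--2.4.2 and Proposition~3.1.2.1]{htt} for the first two and~\cite[Theorems~5.2.8 and~5.3.4]{RV22} for the third, all in dual form.
\begin{enumerate}
\item[(C1)] A cocartesian lift with given source is unique. The equivalences in $P$ are the cocartesian morphisms over equivalences. If $e$ is cocartesian, then $e'e$ is cocartesian if and only if $e'$ is.
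\item[(C2)] If $p$ is a cocartesian fibration, then so are its pullbacks and the functors $\Fun(L,P)\to\Fun(L,C)$. Their cocartesian morphisms are those whose image, respectively whose components, are cocartesian in $P$.
\item[(C3)] The functor $p$ is a cocartesian fibration if and only if $\res_p\colon P^{\Delta^1}\to P\times_CC^{\Delta^1}$, which records the source and the image of a morphism, has a fully faithful left adjoint. A square $p\to q$ between cocartesian fibrations preserves cocartesian morphisms if and only if the mate of the square $\res_p\to\res_q$ is invertible.
\end{enumerate}
Internally, (C3) is taken as the definition.

\begin{definition}[{\cite[\S~3.1]{Mar22}}]
A functor $p\colon\I{P}\to\I{C}$ of $\BB$-categories is a \emph{cocartesian fibration} if $\res_p\colon\I{P}^{\Delta^1}\to\I{P}\times_{\I{C}}\I{C}^{\Delta^1}$ has a fully faithful left adjoint. Let $\Cocart_{\BB}\subset\Fun(\Delta^1,\Cat(\BB))$ be the subcategory of cocartesian fibrations and of those squares $p\to q$ for which the mate of $\res_p\to\res_q$ is invertible.
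\end{definition}

The next statement also appears in~\cite[\S~3.1]{Mar22}. We include its proof.

\begin{proposition}
\label{prop:sectionwise}
Taking sections identifies $\Cocart_{\BB}$ with the full subcategory of $\Fun(\BB^\op,\Cocart_{\SS})$ on those $P\to C$ for which all presheaves $P_n$ and $C_n$ are representable.
\end{proposition}
\begin{proof}
We have $\res_p(A)\simeq\res_{p(A)}$. By \S~\ref{sec:recollection}, the functor $\res_p$ has a fully faithful left adjoint if and only if each $\res_{p(A)}$ has one and the mates of the restriction squares $\res_{p(A)}\to\res_{p(B)}$ are invertible. By (C3), this says that $A\mapsto p(A)$ factors through $\Cocart_{\SS}$. Likewise, the mate of $\res_p\to\res_q$ is invertible if and only if all its sections are, which says that each $p(A)\to q(A)$ lies in $\Cocart_{\SS}$.
\end{proof}

By (C2), it follows that $\Cocart_{\BB}\to\Cat(\BB)$ is a cartesian subfibration of the codomain fibration. We write $\Cocart(\I{C})$ for its fibre over $\I{C}$ and $\ICocart_{\I{C}}$ for the presheaf $A\mapsto\Cocart(A\times\I{C})$. That this presheaf is a sheaf, and so a large $\BB$-category, will come out of the proof of Theorem~\ref{thm:main}.

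\subsection{Cocartesian morphisms}
\label{sec:cocartMorphisms}
The following is a simple instance of relative left Kan extension.

\begin{lemma}
\label{lem:extension}
Let $L$ be a poset and let $r\colon L\to L'$ be a monotone retraction onto a subposet, with $r(l)\leq l$ for all $l$. Let $p\colon P\to C$ be a cocartesian fibration of $\infty$-categories and let $g\colon L\to C$ be a functor. Consider the space of lifts $h\colon L\to P$ of $g$ that send each $r(l)\leq l$ to a cocartesian morphism. Restriction is an equivalence from this space to the space of all lifts of $g\vert_{L'}$.
\end{lemma}
\begin{proof}
Let $\lambda\colon r\to\id_L$ be the evident transformation. By (C1) and (C2), each lift $f$ of $g\vert_{L'}$ determines a unique pointwise cocartesian lift $\theta\colon fr\to\bar f$ of $g\lambda$. On $L'$ it lies over the identity, so it is an equivalence $f\simeq\bar f\vert_{L'}$ of lifts. Naturality gives $\theta_l\simeq\bar f(\lambda_l)\circ\theta_{r(l)}$, hence $\bar f(\lambda_l)$ is cocartesian. Thus $f\mapsto\bar f$ is a section of the restriction map. It is also a retraction: if $h$ is as in the statement, then $h\lambda\colon hr\to h$ is itself a pointwise cocartesian lift of $g\lambda$.
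\end{proof}

\section{The bisimplicial model for functors}
\label{sec:actions}
We define actions in \S~\ref{sec:actionsDef} and identify them with $\ICat_{\BB}$-valued functors in \S~\ref{sec:actionsFunctors}.

\subsection{Actions}
\label{sec:actionsDef}
A bisimplicial object $X$ has \emph{rows} $X_{\bullet,k}$ and \emph{columns} $X_{m,\bullet}$. For simplicial objects $K$ and $L$ we put $(K\boxtimes L)_{m,k}=K_m\times L_k$, and we regard $K$ as the bisimplicial object $K\boxtimes\Delta^0$. A \emph{pair} $(K,X)$ consists of a simplicial object $K$ and a map of bisimplicial objects $X\to K$. Morphisms of pairs are commutative squares.

\begin{definition}
\label{def:action}
An \emph{action} of $K\in\BB_\Delta$ is a map $X\to K$ of bisimplicial objects in $\BB$ such that
\begin{enumerate}
\item[(A1)] every column of $X$ is a $\BB$-category;
\item[(A2)] the map $X_{m,k}\to K_m\times_{K_0}X_{0,k}$ induced by the vertex $0\in\ord{m}$ is an equivalence for all $m$ and $k$.
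\end{enumerate}
Actions of $K$ span a full subcategory $\Act(K)$ of the bisimplicial objects over $K$. We write $\Act_{\BB}$ for the $\infty$-category of pairs $(\I{C},X)$ in which $\I{C}$ is a $\BB$-category and $X$ is an action.
\end{definition}

Actions are stable under pullback, so $\Act_{\BB}\to\Cat(\BB)$ is a cartesian fibration. When $\BB=\SS$, condition (A2) says that each row is a left fibration over $K$. In that case each $c\in K_0$ has a \emph{fibre} $X_c=X_{0,\bullet}\times_{K_0}\{c\}$, which is an $\infty$-category.

\subsection{Actions and functors}
\label{sec:actionsFunctors}

\begin{proposition}
\label{prop:actions}
There is an equivalence $\Act(\I{C})\simeq\Fun_{\BB}(\I{C},\ICat_{\BB})$ that is natural in $\I{C}\in\Cat(\BB)$.
\end{proposition}
\begin{proof}
We first show that $\Act(-)$ carries a colimit $K=\operatorname{colim}_iK^i$ in $\BB_\Delta$ to a limit. By descent for bisimplicial objects, it suffices to see that $X\to K$ is an action if all its pullbacks to the $K^i$ are. By~\eqref{eq:segal}, conditions (A1) and (A2) ask that certain maps in $\BB_{/K_m}$ be equivalences, and the formation of these maps commutes with pullback. Since $\bigsqcup_iK^i_m\to K_m$ is an effective epimorphism, the claim follows.

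In particular $\Act(\I{C})\simeq\int_n\Act(\Delta^n\otimes\I{C}_n)$. In view of~\eqref{eq:end}, it remains to find an equivalence
\begin{equation*}
\Act(\Delta^n\otimes A)\simeq\Fun(\Delta^n,\Cat(\BB_{/A}))
\end{equation*}
that is natural in $\ord{n}$ and $A$. We embed both sides naturally into $\Fun(I_n,\Cat(\BB_{/A}))$, where $I_n=(\Delta_{/\ord{n}})^\op$, and check that the images agree.

Coproducts in $\BB$ are disjoint and universal. Pulling back to the summands of $\Delta^n\otimes A$ therefore identifies bisimplicial objects over $\Delta^n\otimes A$ with functors $G\colon I_n\to(\BB_{/A})_\Delta$, the inverse being given by $X_{m,\bullet}=\bigsqcup_{a\colon\ord{m}\to\ord{n}}G(a)$. Being defined by pullback, this identification is natural in $\ord{n}$ and $A$. Condition (A1) says that $G$ takes values in $\Cat(\BB_{/A})$. Condition (A2) says that $G$ inverts the maps $a\to a\vert_{\{0\}}$.

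On the other hand, the functor $v\colon I_n\to\Delta^n$, $a\mapsto a(0)$, is natural in $\ord{n}$. It has a left adjoint $w$, which sends $i$ to the simplex $\{i,\dots,n\}\subset\ord{n}$, and $vw=\id$. Hence precomposition with $v$ is fully faithful, and its image consists of the functors that invert the counits $wv(a)\to a$. A functor in this image inverts the maps $a\to a\vert_{\{0\}}$, because $v$ does. Conversely, a functor that inverts these maps inverts the counits, by two-out-of-three for $wv(a)\to a\to a\vert_{\{0\}}$.
\end{proof}

\section{Straightening and unstraightening}
\label{sec:SU}
It remains to compare cocartesian fibrations with actions. We construct a functor $\St\colon\Cocart_{\SS}\to\Act_{\SS}$ in \S~\ref{sec:St} and a functor $\Un$ in the opposite direction in \S~\ref{sec:Un}. Both constructions take place in spaces. In \S~\ref{sec:equivalence} we show that they are mutually inverse and return to $\BB$.

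\subsection{The straightening functor}
\label{sec:St}
Consider the projections to the first coordinate
\begin{equation*}
R^{m,k}=\big(\ord{m}\times\ord{k}\to\ord{m}\big)
\qquad\text{and}\qquad
F^n=\big(\{(i,j)\in\ord{n}\times\ord{n}\mid j\leq i\}\to\ord{n}\big).
\end{equation*}
Both are cocartesian fibrations of posets, and their cocartesian morphisms are those of the form $(i,j)\leq(i',j)$. They define a bicosimplicial and a cosimplicial object of $\Cocart_{\SS}$.

\begin{definition}
The \emph{straightening} of a cocartesian fibration $p\colon P\to C$ is the bisimplicial space
\begin{equation*}
\St(p)_{m,k}=\map_{\Cocart_{\SS}}(R^{m,k},p),
\end{equation*}
together with its projection to $C$. We write $\St(p)$ also for the resulting pair.
\end{definition}

Note that
\begin{equation}
\label{eq:column}
\St(p)_{0,k}\simeq C_0\times_{C_k}P_k.
\end{equation}
The second part of the next proposition says that $F^n$ is a free cocartesian fibration, cf.~\cite{GHN17}.

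\begin{proposition}
\label{prop:St}
Let $p\colon P\to C$ be a cocartesian fibration of $\infty$-categories.
\begin{enumerate}
\item $\St(p)$ is an action of $C$.
\item Restriction to the diagonal $\{(j,j)\}$ is an equivalence $\map_{\Cocart_{\SS}}(F^n,p)\to P_n$, natural in $\ord{n}$ and $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
The $m$th column of $\St(p)$ is the full subcategory of $C_m\times_{\Fun(\Delta^m,C)}\Fun(\Delta^m,P)$ on the chains of cocartesian morphisms. This gives (A1). Now apply Lemma~\ref{lem:extension} to $R^{m,k}$ with $r(i,j)=(0,j)$ and to $F^n$ with $r(i,j)=(j,j)$. In both cases (C1) shows that a lift preserves all cocartesian morphisms if and only if it preserves those of the form $r(l)\leq l$. The lemma thus shows that the map in (A2) is an equivalence on fibres over $C_m$, and that the map in~(2) is an equivalence on fibres over $C_n$.
\end{proof}

\subsection{The unstraightening functor}
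\label{sec:Un}
For a simplicial space $K$, let $TK$ be the bisimplicial space with $(TK)_{m,k}=K(\ord{k}\star\ord{m})=K_{k+1+m}$, where $\star$ is the join. Restriction to $\ord{m}$ gives a map $TK\to K$, and the functor $K\mapsto(K,TK)$ preserves colimits. For a simplex we have
\begin{equation*}
(T\Delta^n)_{m,k}=\{(a\colon\ord{m}\to\ord{n},\ b\colon\ord{k}\to\ord{n})\mid b(k)\leq a(0)\}\subset(\Delta^n\boxtimes\Delta^n)_{m,k}.
\end{equation*}
For example, $T\Delta^2$ is the staircase
\begin{equation*}
\begin{tikzcd}[sep=small]
(0,0)\arrow[r] & (1,0)\arrow[r]\arrow[d] & (2,0)\arrow[d]\\
& (1,1)\arrow[r] & (2,1)\arrow[d]\\
&& (2,2).
\end{tikzcd}
\end{equation*}
A morphism in $\Cocart_{\SS}$ from $R^{m,k}$ to $R^{m',k'}$ or to $F^n$ has the form $(i,j)\mapsto(a(i),b(j))$. Hence there are natural identifications of pairs
\begin{equation}
\label{eq:models}
\St(R^{m,k})=(\Delta^m,\Delta^m\boxtimes\Delta^k)
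\qquad\text{and}\qquad
\St(F^n)=(\Delta^n,T\Delta^n).
\end{equation}
Together with Proposition~\ref{prop:St}(2), this leaves only one candidate for the inverse of $\St$.

\begin{definition}
The \emph{unstraightening} of $(C,X)\in\Act_{\SS}$ is the simplicial space of maps of pairs
\begin{equation*}
\Un(X)_n=\map\big((\Delta^n,T\Delta^n),(C,X)\big),
\end{equation*}
together with its projection to $C$.
\end{definition}

The bisimplicial set $T\Delta^0$ is a point, and $T\Delta^1$ is the union of $\Delta^1\boxtimes\{0\}$ and $\{1\}\boxtimes\Delta^1$ along a vertex. Therefore
\begin{equation}
\label{eq:low}
\Un(X)_0\simeq X_{0,0}
\qquad\text{and}\qquad
\Un(X)_1\simeq X_{1,0}\times_{X_{0,0}}X_{0,1}.
\end{equation}
We accordingly write an edge of $\Un(X)$ as $(h,u)$, meaning $h\in X_{1,0}$ followed by $u\in X_{0,1}$.

The space $X_{m,k}$ is the space of maps of pairs $(\Delta^m,\Delta^m\boxtimes\Delta^k)\to(C,X)$. Restriction along $T\Delta^n\subset\Delta^n\boxtimes\Delta^n$ thus defines a natural map
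\begin{equation*}
\delta\colon\diag X\to\Un(X)
\end{equation*}
over $C$, where $(\diag X)_n=X_{n,n}$. For $c\in C_0$, composing $\delta$ with $X_c=\diag(\Delta^0\boxtimes X_c)\to\diag X$ gives a map $\delta_c\colon X_c\to\Un(X)_c$ to the fibre of $\Un(X)$ over $c$.

\begin{proposition}
\label{prop:Un}
Let $X$ be an action of an $\infty$-category $C$.
\begin{enumerate}
\item $\Un(X)$ is an $\infty$-category, and each $\delta_c$ is an equivalence.
\item Every edge of the form $(h,\id)$ is cocartesian over $C$.
\item The map $\Un(X)\to C$ is a cocartesian fibration, and $\Un$ defines a functor $\Act_{\SS}\to\Cocart_{\SS}$.
\end{enumerate}
\end{proposition}

The proof rests on the following lemma, which moves a lifting problem into a single fibre. Since $K\mapsto(K,TK)$ preserves colimits, a map $K\to\Un(X)$ over $C$ is the same as a map $TK\to X$ over $C$. We call the latter its \emph{transpose}.

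\begin{lemma}
\label{lem:lifting}
Let $n\geq1$, let $K\subset\Delta^n$ be a simplicial subset that contains $\Delta^{\{0,\dots,n-1\}}$, and let $S\subset T\Delta^n$ consist of those $(a,b)$ for which $b$ is a simplex of $K$. Consider a lifting problem
\begin{equation*}
\begin{tikzcd}
K\arrow[r,"f"]\arrow[d,hookrightarrow] & \Un(X)\arrow[d]\\
\Delta^n\arrow[r,"\sigma"']\arrow[ur,dashed] & C
\end{tikzcd}
\end{equation*}
and put $c=\sigma(n)$. Then the transpose of $f$ extends uniquely to a map $\phi\colon S\to X$ over $C$. Moreover, if $f'\colon K\to X_c$ denotes the restriction of $\phi$ to $\{n\}\boxtimes K$, then the space of solutions of the lifting problem is equivalent to the space of extensions of $f'$ to a map $\Delta^n\to X_c$.
\end{lemma}
\begin{proof}
A solution is an extension over $C$ of the transpose of $f$ along $TK\subset S\subset T\Delta^n$. We treat the two inclusions in turn.

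The $k$th row of $TK\subset S$ is a coproduct, indexed by $b\in K_k$, of inclusions $M_b\subset\Delta^{\{b(k),\dots,n\}}$. Here $M_b$ is the union of the faces $\Delta^{J\cap\{b(k),\dots,n\}}$, where $\Delta^J$ runs through the faces of $\Delta^n$ that lie in $K$ and contain $b$. So $M_b$ is a non-empty union of faces with initial vertex $b(k)$. The inclusion of $b(k)$ into any such union is initial. This follows by induction on the number of faces, because the intersection of two such faces is again one. By cancellation, $M_b\subset\Delta^{\{b(k),\dots,n\}}$ is initial. Thus every row of $TK\subset S$ is initial, while every row of $X\to C$ is a left fibration. As mapping spaces of bisimplicial spaces are ends of mapping spaces between rows, the extension $\phi$ exists and is unique.

Now let $(a,b)\in T\Delta^n$ lie outside $S$. Then $b$ does not lie in $\Delta^{\{0,\dots,n-1\}}$, so $b(k)=n$, and this forces $a$ to be constant at $n$. Hence
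\begin{equation*}
T\Delta^n=S\cup(\{n\}\boxtimes\Delta^n)
\qquad\text{and}\qquad
S\cap(\{n\}\boxtimes\Delta^n)=\{n\}\boxtimes K.
\end{equation*}
To extend $\phi$ to $T\Delta^n$ over $C$ is therefore to extend $f'$ to a map $\Delta^n\to X_c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Un}]
(1) Let $n\geq2$ and $K=\Delta^{\{0,\dots,n-1\}}\cup\Delta^{\{n-1,n\}}$. Since each $X_c$ is a Segal space, Lemma~\ref{lem:lifting} shows that $\Un(X)\to C$ has unique lifts against $K\subset\Delta^n$. Since $C$ is a Segal space, so is $\Un(X)$.

The map of Segal spaces $\delta_c$ is the identity in degree $0$ and is given by $u\mapsto(\id,u)$ in degree $1$. By (A2), the degeneracy map identifies $(X_c)_0$ with the fibre of $X_{1,0}$ over $\id_c$. So~\eqref{eq:low} shows that $\delta_c$ is an equivalence.

Finally, the map $\Un(X)_0\to\map(E,\Un(X))$ lies over the equivalence $C_0\to\map(E,C)$. On fibres over $c$ it is the corresponding map for $\Un(X)_c\simeq X_c$, which is complete. Hence $\Un(X)$ is complete.

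(2) Apply Lemma~\ref{lem:lifting} to $K=\Lambda^2_0$, where $f$ sends the edge $01$ to $(h,\id)$. The restriction of $\phi$ to the square $\Delta^{\{1,2\}}\boxtimes\Delta^{\{0,1\}}\subset S$ is a morphism $z$ of the $\infty$-category $X_{1,\bullet}$. The source functor $X_{1,\bullet}\to X_{0,\bullet}$ sends $z$ to an identity. This functor is conservative, because by (A2) it is a pullback of the map of spaces $C_1\to C_0$. So $z$ is invertible, and hence so is its image under the target functor. That image is the edge $01$ of $f'\colon\Lambda^2_0\to X_c$. A $\Lambda^2_0$-horn in an $\infty$-category whose edge $01$ is invertible has a unique filler, so the lifting problem has a unique solution.

(3) By (A2), each morphism of $C$ has a lift of the form $(h,\id)$ with any prescribed source. Hence $\Un(X)\to C$ is a cocartesian fibration. By (C1), every cocartesian morphism is equivalent to one of this form, and morphisms of pairs preserve this form.
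\end{proof}

\subsection{The straightening equivalence}
\label{sec:equivalence}
We now come to the main result.

\begin{theorem}
\label{thm:main}
Let $\BB$ be an $\infty$-topos and let $\I{C}$ be a $\BB$-category. Straightening and unstraightening form an adjoint equivalence of large $\BB$-categories
\begin{equation*}
(\Un_{\I{C}}\dashv\St_{\I{C}})\colon\ICocart_{\I{C}}\simeq\iFun{\I{C}}{\ICat_{\BB}},
\end{equation*}
and this equivalence is natural in $\I{C}$.
\end{theorem}

We deduce it from the following statement about spaces.

\begin{proposition}
\label{prop:spaces}
The functors $\St$ and $\Un$ are mutually inverse equivalences $\Cocart_{\SS}\simeq\Act_{\SS}$ over $\CatS$.
\end{proposition}
\begin{proof}
Let $p\colon P\to C$ be a cocartesian fibration and put $X=\St(p)$. By Proposition~\ref{prop:St}(2) and~\eqref{eq:models}, the effect of $\St$ on mapping spaces is a map
\begin{equation*}
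P_n\simeq\map(F^n,p)\to\map(\St(F^n),\St(p))=\Un(X)_n
\end{equation*}
over $C_n$ that is natural in $\ord{n}$ and $p$. Both sides are Segal spaces, so to show that it is an equivalence we need only consider $n\leq1$. With $R^{m,k}$ in place of $F^n$, the effect of $\St$ on mapping spaces is the identity of $X_{m,k}$. This settles the case $n=0$, as $F^0=R^{0,0}$. The domain of $F^1$ is the chain $(0,0)<(1,0)<(1,1)$. Thus $F^1$ is the pushout of $R^{1,0}$ and $R^{0,1}$ along $R^{0,0}$ in $\Fun(\Delta^1,\CatS)$, and its only non-identity cocartesian morphism comes from $R^{1,0}$. Restriction to these pieces therefore identifies $\map(F^1,p)$ with $X_{1,0}\times_{X_{0,0}}X_{0,1}$. By~\eqref{eq:low}, restriction to their straightenings does the same for $\Un(X)_1$. This settles the case $n=1$, and we obtain $\id\simeq\Un\circ\St$.

Conversely, let $(C,X)\in\Act_{\SS}$. A point of $X_{m,k}$ is a map $\Delta^m\boxtimes\Delta^k\to X$ over a map $\Delta^m\to C$. Taking diagonals gives a map
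\begin{equation*}
\Delta^m\times\Delta^k\to\diag X\xrightarrow{\ \delta\ }\Un(X)
\end{equation*}
over $\Delta^m\to C$. It sends each $(i,j)\leq(i',j)$ to an edge of the form $(h,\id)$, so by Proposition~\ref{prop:Un}(2) it is a point of $\St(\Un(X))_{m,k}$. This defines a map $X\to\St(\Un(X))$ of actions of $C$ that is natural in $(C,X)$. By~\eqref{eq:column}, the induced map on fibres over $c\in C_0$ is the equivalence $\delta_c$. The map is therefore an equivalence on the column $m=0$, and by (A2) on all columns. Hence $\id\simeq\St\circ\Un$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:spaces}, postcomposition with $\St$ and $\Un$ gives mutually inverse equivalences
\begin{equation*}
\Fun(\BB^\op,\Cocart_{\SS})\simeq\Fun(\BB^\op,\Act_{\SS})
\end{equation*}
over $\Fun(\BB^\op,\CatS)$. By Proposition~\ref{prop:sectionwise}, $\Cocart_{\BB}$ is the full subcategory of the left-hand side where all $C_n$ and $P_n$ are representable. The Yoneda embedding of $\BB$ is fully faithful and preserves limits, so $\Act_{\BB}$ is the full subcategory of the right-hand side where all $C_n$ and $X_{m,k}$ are representable.

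These two subcategories correspond to each other, because representable presheaves are closed under pullbacks. Indeed, (A2) and~\eqref{eq:column} give
\begin{equation*}
\St(p)_{m,k}\simeq C_m\times_{C_0}(C_0\times_{C_k}P_k),
\end{equation*}
while~\eqref{eq:low} and the Segal condition express $\Un(X)_n$ as an iterated pullback of $X_{1,0}$ and $X_{0,1}$ over $X_{0,0}$. We obtain an equivalence $\Cocart_{\BB}\simeq\Act_{\BB}$ over $\Cat(\BB)$. Like any equivalence over the base, it preserves cartesian morphisms. Together with Proposition~\ref{prop:actions}, it thus yields equivalences
\begin{equation*}
\Cocart(A\times\I{C})\simeq\Act(A\times\I{C})\simeq\Fun_{\BB}(A\times\I{C},\ICat_{\BB})=\iFun{\I{C}}{\ICat_{\BB}}(A)
\end{equation*}
that are natural in $(A,\I{C})\in\BB\times\Cat(\BB)$. Hence $\ICocart_{\I{C}}$ is a sheaf, and the composite is an equivalence $\St_{\I{C}}$ of large $\BB$-categories that is natural in $\I{C}$. Its inverse $\Un_{\I{C}}$ is in particular a left adjoint.
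\end{proof}

\begin{remark}
\label{rem:comparison}
These are the functors of the same names in~\cite{Mar22}. There, a cocartesian fibration $p\colon\I{P}\to\I{C}$ is first sent to the simplicial object in left fibrations over $\I{C}$ whose $k$th term is the subcategory of cocartesian morphisms in $\I{C}\times_{\iFun{\Delta^k}{\I{C}}}\iFun{\Delta^k}{\I{P}}$. By (C2), this term is the $k$th row of $\St(p)$. Each left fibration is then converted into a functor by the equivalence of~\cite[\S~4.5]{Mar21}, which is the construction in Proposition~\ref{prop:actions} applied to a single row. So the two straightening functors agree, and therefore so do their left adjoints.
\end{remark}

\end{document}
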